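\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A Dimension-Free Bound on the Anisotropy\\ of Local Quantum Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
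A translation covariant quantum theory comes with two convex sets of velocities. The energy is positive for observers with velocity in $K_0$, and signals travel with velocities in $K_1$. In a relativistic theory both sets are the same ellipsoid. We show that an approximate version of this holds without any assumption of Lorentz or rotation symmetry. If the theory is not commutative and $K_1\subseteq\kappa K_0$, then both bodies agree with an ellipsoid up to a factor $1+C\kappa^{12}\sqrt{\kappa-1}$, where $C$ is an absolute constant. The bound does not depend on the theory, the representation or the dimension. For symmetric bodies there is an ellipsoid between $K_0$ and $\kappa K_1$, and in four-dimensional spacetime a nontrivial pointlike field exists precisely when there is one between $K_0$ and $K_1$. The proofs connect the Jost--Lehmann--Dyson theory of commutators with the type and cotype of Banach spaces.
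\end{abstract}

\section*{Introduction}

Osterwalder--Schrader quantization turns a reflection positive representation into a unitary representation whose energy is positive along a convex cone. In \cite{NO14}, Neeb and \'Olafsson describe the abelian part of this picture for an arbitrary open convex cone by a Bochner--Schwartz Theorem. For the Lorentz cone they obtain the conformal kernels $\|x\|^{-s}$, $n-2\le s<n$. The representation theory works equally well for symmetric cones of higher rank \cite{JO98}, and the corresponding causal spaces have been studied as spacetimes \cite{MdR07,Ne25}. Positivity of the energy by itself therefore says nothing about the shape of the cone. A quantum field theory must also be local, and we ask how much room this leaves.

When Lorentz symmetry is given up, the question involves two cones. The cone containing the supports of all commutators is in general larger than the cone of time directions with positive energy (cf.\ \cite{KL01}). This happens already for two free fields with different light cones, and for light in a crystal. We describe the two cones by their sections $K_1$ and $K_0$ at time~$1$. A number $\kappa$ with $K_1\subseteq\kappa K_0$ compares, direction by direction, the fastest signal with the fastest stable observer. It involves no comparison between different directions, so $K_0$ could a priori be any convex body.

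Our main result (Theorem~\ref{thm:main}) asserts that $\kappa$ nevertheless controls the shape. For every noncommutative local algebra in a positive energy representation there are a point $z$ and an ellipsoid $E$ with
\[
z+E\ \subseteq\ K_0\ \subseteq\ K_1\ \subseteq\ z+\big(1+C\kappa^{12}\sqrt{\kappa-1}\big)E .
\]
Here $C$ is an absolute constant. In particular it is independent of the space dimension $N$, whereas a general convex body can only be approximated within the factor $N$. No vacuum vector, field equation or pointlike field is needed. If the cones are compatible with time reflection, as they are in the context of reflection positivity, we obtain $K_0\subseteq E\subseteq\kappa K_1$ (Theorem~\ref{thm:sym}). For pointlike fields and $N\le3$ the factor $\kappa$ can be removed, and the resulting condition is also sufficient (Theorem~\ref{thm:four}). We do not obtain an exact criterion for $N\ge4$ or for nonsymmetric bodies, and we make no claim that the exponents in the displayed bound are optimal.

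The classical work on broken Lorentz symmetry takes the Minkowski cone as given. Borchers and Buchholz \cite{BB85}, and later Bros and Epstein \cite{BE02}, show that the lower edge of the spectrum is then Lorentz invariant. Behind these results stands the Jost--Lehmann--Dyson representation \cite{JL57,Dy58}, and Dyson's admissible hyperbolas also suggested our Proposition~\ref{prop:dyson}. In the limiting case $\kappa=1$ our bound says that the cone is Lorentzian. For fields governed by a hyperbolic equation this observation is due to L\"ammerzahl and Hehl \cite{LH04}, and for pointlike fields and symmetric bodies it can be deduced from the uncertainty principle in \cite{BDJ03}. Our subject is the case $\kappa>1$, in which non-quadratic cones do occur.

For homogeneous commutator functions, our support conditions are a variant of the interior problem for the Radon transform. Boman proved that a Radon transform supported on the tangent hyperplanes of a convex body forces the body to be an ellipsoid \cite{Bo21a,Bo21b}, and H\"agg recently gave an ellipse criterion for the planar interior problem \cite{Ha26}. These are the closest relatives of Theorem~\ref{thm:four} in the literature. From Banach space theory we take the arguments of Kwapie\'n's characterization of Hilbert spaces \cite{Kw72} and of Kalton's theorem on quasi-linear functionals \cite{Ka78}.

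Section~\ref{sec:1} reduces the problem to one about a distribution and its Fourier transform. In Section~\ref{sec:2} we show that the half-width of the gap between positive and negative frequencies satisfies a one-sided parallelogram law, with a remainder term that controls the midpoint of the gap. In Section~\ref{sec:3} this inequality, applied both in momentum space and in position space, yields the main theorem. The exact criterion is derived in Section~\ref{sec:4} by function theory on real cubic curves. Section~\ref{sec:5} returns to reflection positivity and characterizes the kernels of \cite{NO14} by locality and homogeneity. Three general lemmas are collected in Appendix~\ref{app}.

\subsection*{Notation}

Throughout, $X$ is a real vector space of finite dimension $N\ge2$, $V=\R\times X$ and $n=N+1$. We write $v=(t,x)\in V$ and $p=(\omega,k)\in V^*$, and put
\[
\la p,v\ra=\omega t-\la k,x\ra,\qquad \widehat D(p)=\int_V e^{-i\la p,v\ra}D(v)\,dv .
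\]
A \emph{body} is a compact convex set $K\subseteq X$ with $0$ in its interior. Its support function is $h_K$, its gauge is $\|\cdot\|_K$, and its polar is $K^\circ=\{h_K\le1\}$. It is \emph{symmetric} if $K=-K$. Ellipsoids are centered at $0$. The cone over $K$ and its dual cone are
\[
C_K=\{(t,x): t\ge0,\ x\in tK\},\qquad C_K^\star=\{(\omega,k):\omega\ge h_K(k)\}=C_{K^\circ}.
\]
We abbreviate $C\cup(-C)$ by $\pm C$. The constant $-\infty$ counts as a plurisubharmonic function, and $f^*$ is the upper semicontinuous regularization of $f$.

\section{Admissible pairs of convex bodies}\label{sec:1}

We begin by isolating the one consequence of locality and positive energy that we shall use.

\begin{defn}
A pair of bodies $(K_0,K_1)$ is \emph{admissible} if there exists a nonzero $D\in\cS'(V)$ such that
\begin{description}
\item[\rm(A1)] $\supp D$ lies within a bounded distance of $\pm C_{K_1}$, and
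\item[\rm(A2)] $\supp\widehat D$ lies within a bounded distance of $\pm C_{K_0}^\star$.
\end{description}
It is \emph{strictly admissible} if both distances can be taken to be zero.
\end{defn}

\begin{rem}\label{rem:inv}
Admissibility is preserved if $K_0$ is made smaller or $K_1$ larger. The map $(t,x)\mapsto(t,x-tz)$ shows that it is also preserved if the origin is moved to another interior point $z$ of $K_0$. Exchanging $D$ and $\widehat D$, we see that $(K_1^\circ,K_0^\circ)$ is admissible whenever $(K_0,K_1)$ is.
\end{rem}

\begin{defn}
A \emph{local theory of type} $(K_0,K_1)$ consists of a continuous unitary representation $U$ of $V$ with spectrum in $C_{K_0}^\star$ and an algebra $\cA$ of bounded operators with the following property. For $A,B\in\cA$, the commutator $[U(v)AU(-v),B]$ vanishes whenever $v$ is sufficiently far from $\pm C_{K_1}$.
\end{defn}

The union of the local algebras of a translation covariant net, in any positive energy representation, is of this form.

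\begin{prop}\label{prop:net}
If there is a local theory of type $(K_0,K_1)$ for which $\cA$ is not commutative, then $(K_0,K_1)$ is admissible.
\end{prop}

\begin{proof}
Let $[A,B]\ne0$. Vectors with compact spectral support are dense, so there are two such vectors $\xi_1,\xi_2$ for which the bounded continuous function
\[
D(v)=\la[U(v)AU(-v),B]\xi_1,\xi_2\ra
\]
is nonzero. It satisfies (A1). If the compact set $M$ contains both spectral supports, then the Fourier transforms of the two terms of the commutator are supported in $M-C_{K_0}^\star$ and $C_{K_0}^\star-M$. This is (A2).
\end{proof}

\begin{ex}\label{ex:field}
Let $\phi$ be a hermitian translation covariant tempered field with vacuum vector $\xi_0$, which is local with respect to $C_{K_1}$ and has spectrum in $C_{K_0}^\star$. Call $\phi$ \emph{nontrivial} if some vector $\phi(f)\xi_0$ is not translation invariant. Then the vacuum expectation of the commutator is nonzero, so $(K_0,K_1)$ is strictly admissible. If an ellipsoid $E$ satisfies $K_0\subseteq E\subseteq K_1$, the free massive field with light cone $C_E$ is an example.
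\end{ex}

\section{The edge of the spectrum}\label{sec:2}

In this section $D\neq0$ satisfies (A1) and (A2). We put $g=h_{K_0}$ and $h=h_{K_1}$, and define a norm on $V^*$ by
\[
\|(\omega,k)\|=\max_{y\in K_1}|\omega-\la k,y\ra| .
\]
For $S\subseteq V^*$ we write $S_k=\{\omega:(\omega,k)\in S\}$.

\subsection{Semiconcavity}

Let $S=\supp\widehat D$ and consider the lower semicontinuous function
\[
\lambda(\omega,k)=\dist(\omega,S_k)^2\in[0,\infty].
\]

\begin{prop}\label{prop:dyson}
The function $\lambda$ is finite, and for all $p,q\in V^*$ the function
$\tau\mapsto\lambda(p+\tau q)-\|q\|^2\tau^2$ is concave on $\R$. Moreover,
\begin{equation}\label{eq:lip}
\sqrt{\lambda(p+q)}\le\sqrt{\lambda(p)}+\|q\|.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1:} By (A1) we have $|x|\le {\rm const}\cdot(1+|t|)$ on a uniform neighborhood of $\supp D$. Hence
\[
T_p(\varphi):=D\big(e^{-i\la p,v\ra}\widehat\varphi(t)\big),\qquad\varphi\in\cS(\R),
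\]
defines a tempered distribution on $\R$ for each $p\in V^*$. It is bounded by a fixed Schwartz seminorm times a polynomial in $|p|$. With $e=(1,0)$, the smooth function $p\mapsto T_p(\varphi)$ is the partial convolution $\int\widehat D(p+\omega e)\varphi(\omega)\,d\omega$. Therefore $T_p$ vanishes on $\{\omega^2<\lambda(p)\}$. Conversely, if $T_p$ vanishes on $\{\omega^2<c\}$ for all $p$ near $p_0$, then $\lambda(p_0)\ge c$. The distributions $T_{p+\eps e}$ are the translates of $T_p$.

The function
\begin{equation}\label{eq:F}
F(s,p):=T_p(e^{-s\omega^2})=\sqrt{\pi/s}\;D\big(e^{-t^2/4s-i\la p,v\ra}\big)
\end{equation}
extends holomorphically to $\{\re s>0\}\times V^*_\C$. Put $f_r(s,p)=r^{-1}\log|F(rs,p)|$. On a uniform neighborhood of $\supp D$ we have $|\la\im p,v\ra|\le\|\im p\|(|t|+{\rm const})$. Maximizing the exponent in \eqref{eq:F} over $t$ gives
\[
f_r(s,p)\le\frac{\|\im p\|^2}{\re(1/s)}+o(1)\qquad(r\to\infty),
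\]
locally uniformly. Thus $J:=(\limsup_{r\to\infty}f_r)^*$ is plurisubharmonic, and
\begin{equation}\label{eq:J}
J(s,p)\le\frac{\|\im p\|^2}{\re(1/s)},\qquad J(\rho s,p)=\rho J(s,p)\quad\text{for }\rho>0.
\end{equation}

{\bf Step 2:} We claim that $J(1,p_0)=-\lambda(p_0)$ for real $p_0$. Let $c<\lambda(p_0)$. By lower semicontinuity and the support property of $T_p$, we have $f_r(s,p)\le-c$ for all large $r$ and all real $(s,p)$ in a fixed neighborhood of $(1,p_0)$. Lemma~\ref{lem:two} gives $J(1,p_0)\le-c$.

Suppose next that $J(1,p_0)<-c$ with $c>0$. For each real $p$ near $p_0$ we then have $|T_p(e^{-r\omega^2})|\le e^{-cr}$ for large $r$. The left side is the modulus of the Laplace transform of the image of $T_p$ under $\omega\mapsto\omega^2$, a tempered distribution on $[0,\infty[$. By the support theorem for Laplace transforms, this image is supported in $[c,\infty[$. Smooth even functions are smooth functions of $\omega^2$, so $T_p$ is odd on $I=\{\omega^2<c\}$. The same holds for small translates of $T_p$, and hence for $T_p'$. As $T_p'$ is also even on $I$, it vanishes there. Thus $T_p$ is constant and odd on $I$, which means that it is zero. Step~1 gives $\lambda(p_0)\ge c$, and the claim follows.

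{\bf Step 3:} Fix real $p,q$. On the tube $\{(s,\sigma)\in\C^2:\re s>0\}$ the function
\[
u(s,\sigma)=\|q\|^2\re\frac{\sigma^2}{s}+J\Big(s,p+\frac\sigma s\,q\Big)
\]
is plurisubharmonic and positively homogeneous of degree $1$. The identity
\[
\re\frac{\sigma^2}s+\frac{(\im(\sigma/s))^2}{\re(1/s)}=\frac{(\re\sigma)^2}{\re s}
\]
and \eqref{eq:J} show that $u\le\|q\|^2(\re\sigma)^2/\re s$. By Lemma~\ref{lem:tube}, $u$ is convex on the real points. Hence $u(1,\tau)=\|q\|^2\tau^2-\lambda(p+\tau q)$ is convex, with values in $[-\infty,\infty[$.

If $\lambda(p)=\infty$ for one $p$, this convexity forces $\lambda\equiv\infty$, which contradicts $D\ne0$. Finally, concavity provides a number $\mu$ with $0\le\lambda(p+\tau q)\le\lambda(p)+2\mu\tau+\|q\|^2\tau^2$ for all $\tau$. Then $\mu^2\le\lambda(p)\|q\|^2$, and \eqref{eq:lip} follows.
\end{proof}

\subsection{The gap at infinity}

Let $\Sigma$ be the set of all limits of sequences $p_j/r_j$ with $p_j\in S$, $r_j\in\R$ and $|r_j|\to\infty$. It is a closed cone with $\Sigma=-\Sigma\subseteq\pm C_{K_0}^\star$. We have
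\[
\Lambda(\omega,k):=\dist(\omega,\Sigma_k)^2=\liminf_{|r|\to\infty}r^{-2}\lambda(r\omega,rk).
\]
Indeed, the right side is finite by \eqref{eq:lip}. The inequality $\le$ then follows by compactness, and $\ge$ follows from $\sqrt{\lambda(r_jp)}\le\|r_jp-p_j\|$. A lower limit of concave functions is concave, so Proposition~\ref{prop:dyson} also holds for $\Lambda$.

We split the support functions into even and odd parts by putting
\[
\gamma(k)=\frac{g(k)+g(-k)}2,\qquad\eta(k)=\frac{h(k)+h(-k)}2,\qquad c(k)=\frac{h(k)-h(-k)}2 .
\]
Then $\gamma$ and $\eta$ are norms, and $\|(c(l),l)\|=\eta(l)$. The lower edge of the positive part of $\Sigma$ is the positively homogeneous function
\[
b(k)=\inf\{\omega\ge0:(\omega,k)\in\Sigma\}.
\]

\begin{lem}\label{lem:edge}
We have $g\le b\le h$ and $b(k+l)\le b(k)+h(l)$ for all $k,l\in X^*$. In particular, $K_0\subseteq K_1$.
\end{lem}

\begin{proof}
The inclusion $\Sigma\subseteq\pm C^\star_{K_0}$ gives $g\le b$. Suppose that $b(k)<\infty$ and that the segment $[k,k+l]$ avoids $0$, so that $g\ge g_0>0$ on it. If $\omega\in\Sigma_{k'}$ and $\tau>0$, then \eqref{eq:lip} for $\Lambda$, with $q=\tau(c(l),l)$, shows that $\Sigma_{k'+\tau l}$ meets $\omega+\tau[-h(-l),h(l)]$. Starting from $b(k)\in\Sigma_k$, we move along the segment in steps with $\tau h(-l)<g_0$. All frequencies obtained in this way are positive, and we arrive at $b(k+l)\le b(k)+h(l)$.

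Since $\Sigma_k\ne\emptyset$ and $\Sigma=-\Sigma$, one of $b(k),b(-k)$ is finite. As $N\ge2$, it follows that $b$ is finite everywhere. The case $k=l$ gives $b\le h$. Hence $b$ is continuous, also at $0$, and the inequality extends to all $k,l$.
\end{proof}

For $k\ne0$ the interval $]-b(-k),b(k)[$ is a component of $\R\setminus\Sigma_k$. Its half-width and its midpoint are
\[
w(k)=\frac{b(k)+b(-k)}2,\qquad m(k)=\frac{b(k)-b(-k)}2,
\]
and $\gamma\le w\le\eta$. The next proposition is the key estimate.

\begin{prop}\label{prop:par}
For all $k,l\in X^*$ we have
\begin{equation}\label{eq:par}
w(k+l)^2+w(k-l)^2+2\big(m(k+\tfrac l2)-m(k)-c(\tfrac l2)\big)^2\le2w(k)^2+2\eta(l)^2 .
\end{equation}
If $k\ne0$ and $\eta(l)\le w(k)/2$, then also
\begin{equation}\label{eq:b}
b(k+l)+b(k-l)\le2b(k)+2\eta(l)^2/w(k).
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that $k$ and $l$ are linearly independent. Write $\eta=\eta(l)$ and
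\[
\beta(\tau)=b(k+\tau l)-\tau c(l),\quad\alpha(\tau)=-b(-k-\tau l)-\tau c(l),\quad W=\tfrac12(\beta-\alpha)>0.
\]
By Lemma~\ref{lem:edge} these functions are Lipschitz with constant $\eta$.

Fix $\tau_0$ and a number $\omega$ strictly between $\frac12(\alpha+\beta)(\tau_0)$ and $\beta(\tau_0)$. For $\tau$ near $\tau_0$ the upper edge of the gap is the nearer one, so
\[
\Lambda(\omega+\tau c(l),k+\tau l)=(\beta(\tau)-\omega)^2 .
\]
Hence $(\beta-\omega)^2-\eta^2\tau^2$ is concave near $\tau_0$. It follows that $\beta$ is locally semiconcave, i.e., locally the sum of a concave and a smooth function. If $\beta$ has a second order expansion at $\tau_0$, then $\beta'^2+(\beta-\omega)\beta''\le\eta^2$ at $\tau_0$. We let $\omega$ tend to the midpoint, and argue in the same way for $-\alpha$. This gives, almost everywhere,
\begin{equation}\label{eq:ode}
\beta'^2+W\beta''\le\eta^2,\qquad\alpha'^2-W\alpha''\le\eta^2 .
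\end{equation}
Consequently
\[
\tfrac12(W^2)''=\tfrac14(\beta'-\alpha')^2+\tfrac12W(\beta''-\alpha'')\le\eta^2-\tfrac14(\alpha'+\beta')^2 .
\]
The singular parts of $\beta''$ and $(W^2)''$ are nonpositive, so these bounds may be integrated against $1-|\tau|$ over $[-1,1]$. We obtain
\[
W(1)^2+W(-1)^2+2\int_{-1}^1(1-|\tau|)\Big(\frac{\alpha'+\beta'}2\Big)^2d\tau\le2W(0)^2+2\eta^2 .
\]
Now $\frac12(\alpha+\beta)(\tau)=m(k+\tau l)-\tau c(l)$ and $\int_0^{1/2}(1-\tau)^{-1}d\tau<1$. The Cauchy--Schwarz inequality on $[0,\frac12]$ therefore yields \eqref{eq:par}.

If $\eta\le w(k)/2$, then $W\ge w(k)/2$ on $[-1,1]$. Thus \eqref{eq:ode} gives $\beta''\le2\eta^2/w(k)$, which implies \eqref{eq:b}.
\end{proof}

\begin{cor}\label{cor:type}
Let $l_1,\dots,l_r\in X^*$, and let $\xi_1,\dots,\xi_r$ be independent random signs or independent standard Gaussian variables. Then
\[
\E\,\gamma\Big(\sum_j\xi_jl_j\Big)^2\le\sum_j\eta(l_j)^2 .
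\]
\end{cor}

\begin{proof}
For signs, \eqref{eq:par} and induction give $\E\,w(\sum\xi_jl_j)^2\le\sum\eta(l_j)^2$. The Gaussian case follows from the Central Limit Theorem if each $l_j$ is replaced by $M$ copies of $l_j/\sqrt M$ and $M\to\infty$.
\end{proof}

\section{Approximation by Lorentz cones}\label{sec:3}

Corollary~\ref{cor:type} is a type $2$ inequality, and Remark~\ref{rem:inv} provides a second one for the polar bodies. For symmetric bodies the two combine at once. In general we first have to locate an approximate center of symmetry.

\subsection{Symmetric bodies}

\begin{thm}\label{thm:sym}
Let $(K_0,K_1)$ be an admissible pair of symmetric bodies with $K_1\subseteq\kappa K_0$. Then there is an ellipsoid $E$ with
\[
K_0\subseteq E\subseteq\kappa K_1\subseteq\kappa^2K_0 .
\]
\end{thm}

\begin{proof} (cf.\ \cite{Kw72})
Suppose that $\sum_ik_i\otimes k_i=\sum_jl_j\otimes l_j$. Then the Gaussian vectors $G=\sum\xi_ik_i$ and $\sum\xi_jl_j$ have the same law. Choose $x_i\in X$ with $\|x_i\|_{K_0}=g(k_i)$ and $\la k_i,x_i\ra=g(k_i)^2$, and put $G'=\sum\xi_ix_i$. Corollary~\ref{cor:type} for the pair $(K_1^\circ,K_0^\circ)$ gives $\E\|G'\|_{K_1}^2\le\sum g(k_i)^2$. Therefore
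\[
\sum_ig(k_i)^2=\E\la G,G'\ra\le\big(\E\,h(G)^2\big)^{1/2}\Big(\sum_ig(k_i)^2\Big)^{1/2}.
\]
Together with Corollary~\ref{cor:type} for $(K_0,K_1)$, this shows that
\[
\sum_ig(k_i)^2\le\E\,h(G)^2\le\kappa^2\,\E\,g(G)^2\le\kappa^2\sum_jh(l_j)^2 .
\]
We apply Lemma~\ref{lem:hb} in $\Sym^2(X^*)$, with $\psi(k\otimes k)=\kappa^2h(k)^2$ and $\psi(-k\otimes k)=-g(k)^2$. It provides a quadratic form $Q$ with $g^2\le Q\le\kappa^2h^2$. Then $\sqrt Q$ is the support function of the required ellipsoid.
\end{proof}

\subsection{Finding a center}

Let $(K_0,K_1)$ be any admissible pair with $K_1\subseteq\kappa K_0$. In the notation of Section~\ref{sec:2},
\begin{equation}\label{eq:comp}
\gamma\le w\le\eta\le\kappa\gamma,\qquad|m-c|\le(\kappa-1)\gamma,\qquad0\le h-g\le2(\kappa-1)\gamma .
\end{equation}
The symmetric body $B=\frac12(K_0-K_0)$ has support function $\gamma$.

\begin{lem}\label{lem:large}
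There is a point $z$ with $z+(4\kappa^3)^{-1}B\subseteq K_0\subseteq K_1\subseteq z+2\kappa B$.
\end{lem}

\begin{proof}
Fix $l_0\ne0$ and $y_\pm\in K_0$ with $\la l_0,y_+-y_-\ra=2\gamma(l_0)$, and let $y$ be the midpoint of $y_+$ and $y_-$. Given $k\ne0$, let $l$ be the positive multiple of $l_0$ with $\eta(l)=w(k)/(2\kappa)$. We have $b(k\pm l)\ge\la k\pm l,y_\pm\ra$, so \eqref{eq:b} gives
\[
b(k)-\la k,y\ra\ge\gamma(l)-\frac{\eta(l)^2}{w(k)}\ge\frac{w(k)}{2\kappa^2}-\frac{w(k)}{4\kappa^2}\ge\frac{\gamma(k)}{4\kappa^2}.
\]
Since $b\le\kappa g$, the first inclusion holds with $z=y/\kappa$. The last one follows from $K_1-z\subseteq K_1-K_1\subseteq2\kappa B$.
\end{proof}

For $\kappa$ close to $1$ we need a better center, and this is where the remainder term in \eqref{eq:par} enters.

\begin{lem}\label{lem:small}
Put $\eps=21\kappa\sqrt{\kappa^2-\kappa^{-2}}+3(\kappa-1)$. If $\eps<1$, then there is a point $z$ with
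\[
z+(1-\eps)B\subseteq K_0\subseteq K_1\subseteq z+(1+\eps)B.
\]
\end{lem}

\begin{proof}
Inequality \eqref{eq:par} for the vectors $k+l$ and $k-l$ gives
\[
4\gamma(k)^2+4\gamma(l)^2\le2\kappa^2\big(w(k+l)^2+w(k-l)^2\big).
\]
Inserting this into \eqref{eq:par}, we find
\[
\big(m(k+\tfrac l2)-m(k)-c(\tfrac l2)\big)^2\le(\kappa^2-\kappa^{-2})\big(\gamma(k)^2+\gamma(l)^2\big).
\]
We replace $l$ by $2l$ and use \eqref{eq:comp}. With $\delta=3\sqrt{\kappa^2-\kappa^{-2}}$ this leads to
\begin{equation}\label{eq:quasi}
|m(k+l)-m(k)-m(l)|\le\delta\big(\gamma(k)+\gamma(l)\big).
\end{equation}

As in \cite{Ka78}, the type inequality now forces $m$ to be close to a linear functional. Let $Y$ be a random vector with finitely many values, $\gamma(Y)=1$ and $\E Y=0$. Let $Y_j$ be the average of $2^j$ independent copies of $Y$. Symmetrization and Corollary~\ref{cor:type} give $\E\gamma(Y_j)\le2\kappa\,2^{-j/2}$. By \eqref{eq:quasi} and homogeneity,
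\[
|\E m(Y_{j+1})-\E m(Y_j)|\le\delta\,\E\gamma(Y_j).
\]
Since $\E m(Y_j)\to0$, summation yields $|\E m(Y)|\le7\kappa\delta$. Lemma~\ref{lem:hb}, applied to $\psi=m+7\kappa\delta$ on $\{\gamma=1\}$, provides $z\in X$ with $\la k,z\ra\le m(k)+7\kappa\delta\gamma(k)$ for all $k$. As $m$ is odd, we get $|m(k)-\la k,z\ra|\le7\kappa\delta\gamma(k)$.

Finally, $g\le b=w+m\le h$ and \eqref{eq:comp} show that
\[
(1-\eps)\gamma\le g-\la\cdot,z\ra\le h-\la\cdot,z\ra\le(1+\eps)\gamma.\qedhere
\]
\end{proof}

\begin{thm}[Dimension-free approximation]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $(K_0,K_1)$ be an admissible pair in any dimension, for instance the type of a noncommutative local theory, and let $K_1\subseteq\kappa K_0$. Then there are a point $z$ and an ellipsoid $E$ with
\[
z+E\subseteq K_0\subseteq K_1\subseteq z+\big(1+C\kappa^{12}\sqrt{\kappa-1}\big)E .
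\]
\end{thm}

\begin{proof}
Suppose that $z+B'\subseteq K_0\subseteq K_1\subseteq z+\rho B'$ for a symmetric body $B'$. By Remark~\ref{rem:inv} the pair $(B',\rho B')$ is admissible. Theorem~\ref{thm:sym} then gives an ellipsoid $E$ with $E\subseteq B'\subseteq\rho^2E$, and thus
\[
z+E\subseteq K_0\subseteq K_1\subseteq z+\rho^3E.
\]
There is an absolute $\kappa_0>1$ such that $\eps\le\frac12$ in Lemma~\ref{lem:small} for $\kappa\le\kappa_0$. In this range we take $\rho=(1+\eps)/(1-\eps)$, so that $\rho^3=1+O(\sqrt{\kappa-1})$. For $\kappa\ge\kappa_0$, Lemma~\ref{lem:large} allows $\rho=8\kappa^4$, so that $\rho^3=512\kappa^{12}$. The statement on local theories follows from Proposition~\ref{prop:net}.
\end{proof}

\begin{ex}
(a) Let $K$ be the unit ball of $\ell^q_N$, $1\le q\le\infty$. Then $(K,\kappa K)$ is admissible if and only if $\kappa\ge N^{|1/2-1/q|}$. Necessity is Corollary~\ref{cor:type} for the standard basis, applied to the pair and to its polar. For sufficiency, a euclidean ball fits between $K$ and $\kappa K$, and Example~\ref{ex:field} applies.

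(b) Let $K$ be the set of positive elements of trace one in a simple euclidean Jordan algebra of rank $r$, with any interior point as origin. For each $z\in K$ there is an affine function which maps $K$ onto $[0,1]$ and is at most $1/r$ at $z$, namely the pairing with a primitive idempotent for the least eigenvalue of $z$. Hence $z+B'\subseteq K\subseteq z+\rho B'$ with symmetric $B'$ requires $\rho\ge r-1$. For $r\ge3$, Theorem~\ref{thm:main} shows that an admissible pair $(K,\kappa K)$ has $\kappa-1$ bounded below by a positive absolute constant. Lemma~\ref{lem:large} gives $\kappa^4\ge(r-1)/8$. So on a Jordan spacetime of higher rank, commutators must leave the causal cone by a definite factor, and this factor tends to infinity with the rank.
\end{ex}

\section{The exact criterion in four dimensions}\label{sec:4}

For pointlike fields the support conditions are invariant under dilations. In low dimensions this lets us remove the factor $\kappa$ from Theorem~\ref{thm:sym}.

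\begin{thm}\label{thm:four}
For symmetric bodies $K_0,K_1$ and $N\le3$, the following are equivalent:
\begin{description}
\item[\rm(i)] There is a nontrivial field as in Example~\ref{ex:field}.
\item[\rm(ii)] The pair $(K_0,K_1)$ is strictly admissible.
\item[\rm(iii)] There is an ellipsoid $E$ with $K_0\subseteq E\subseteq K_1$.
\end{description}
\end{thm}

By Example~\ref{ex:field}, only (ii) $\Rightarrow$ (iii) needs proof, and we assume (ii) for the rest of the section. For real $k$ and $a\in\C$ we put
\[
\Phi(a\,k\otimes k)=\max\big(g(k)^2\re a,\ h(k)^2\re a\big).
\]

\begin{lem}\label{lem:ind}
There is an even plurisubharmonic function $u$ on $X^*_\C$, positively homogeneous of degree $2$ and with $u(0)=0$, such that
$u(\sqrt{-a}\,k)\le\Phi(a\,k\otimes k)$ for all real $k$ and $a\in\C$.
\end{lem}

\begin{proof}
The dilates $D_\tau=D(e^\tau\cdot)$ grow at most exponentially in $\cS'(V)$. We replace $D$ by $\int e^{-\tau^2}D_\tau\,d\tau$, which is nonzero because convolution with a Gaussian is injective. Then $\tau\mapsto D_\tau$ extends to an entire function, all of whose values have the same support properties as $D$.

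These properties survive multiplication by monomials and the reflection $x\mapsto-x$. Multiplying by a power of $t$, we may assume by completeness of the Hermite functions that the entire function $f(k)=F(1,(0,k))$ from \eqref{eq:F} is nonzero. Multiplying by a coordinate of $x$ if $f$ is odd, and then taking the even part, we may also assume that $f$ is even.

From \eqref{eq:F} we get $\log|f(k)|\le h(\im k)^2+O(1+|k|)$. Hence
\[
u=\big(\limsup_{r\to\infty}r^{-2}\log|f(r\,\cdot)|\big)^*
\]
is plurisubharmonic, even and homogeneous, and $u(ik)\le h(k)^2$ for real $k$. If $u\equiv-\infty$, Hartogs' Lemma and Liouville's Theorem would give $f=0$. Homogeneity and upper semicontinuity therefore imply $u(0)=0$.

Let $F_\tau$ be the function \eqref{eq:F} for $D_\tau$, and let $\sigma=e^{-\tau}$. For real $\tau$, a change of variables gives
\[
f(\sigma k)=\sigma^{1-n}F_\tau(\sigma^2,(0,k)).
\]
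By analytic continuation this holds for $|\arg\sigma|<\pi/4$. For fixed $\sigma$ and real $k$, the support of $\widehat{D_\tau}$ yields $\log|f(\sigma k)|\le-g(k)^2\re\sigma^2+O(1+|k|)$. Lemma~\ref{lem:two}, applied to the real form $\sigma X^*$, gives $u(\sigma k)\le-g(k)^2\re\sigma^2$.

For fixed real $k$, the function $H(a)=u(\sqrt{-a}\,k)$ is subharmonic and positively homogeneous of degree $1$, and $H(0)=0$. It is therefore finite and sublinear. We have shown that $H(a)\le g(k)^2\re a$ for $\re a<0$, and by continuity this holds for $\re a\le0$. For $\re a>0$ we obtain $H(a)\le H(\re a)+H(i\im a)\le h(k)^2\re a$.
\end{proof}

If $N=2$, we pull back $g$, $h$ and $u$ along a linear surjection $\R^3\to X^*$. So we may assume that $X^*=\R^3$, where $g\le h$ are now seminorms. We have to find a quadratic form $Q$ with $g^2\le Q\le h^2$.

\begin{lem}\label{lem:cubic}
Let $Z\subseteq\mathbb P^2(\C)$ be a smooth real cubic whose real locus $Z(\R)$ has two components. If real vectors $k_j$ represent points of $Z(\R)$ and $\sum_ja_j\,k_j\otimes k_j=0$ with $a_j\in\R$, then $\sum_j\Phi(a_j\,k_j\otimes k_j)\ge0$.
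\end{lem}

\begin{proof}
We have $Z\cong\C/(\Z+2iT\Z)$ for some $T>0$, with the usual conjugation, and $Z(\R)$ consists of the circles $\im\zeta=0$ and $\im\zeta=T$. Let $L$ be the line bundle on $Z$ with fiber $\C\,k\otimes k$ over $[k]$. On its total space we define $H(a\,k\otimes k)=u(\sqrt{-a}\,k)$. The composition of $H$ with a holomorphic section is subharmonic. At a zero of the section, this is seen by passing to a branched double cover.

{\bf Step 1:} Let $\alpha$ be a holomorphic section of $L$ near the annulus $0\le\im\zeta\le T$. We claim that
\begin{equation}\label{eq:ann}
\int_0^1\Big(\Phi(\alpha(\xi))+\Phi(-\alpha(\xi+iT))\Big)\,d\xi\ge0 .
\end{equation}
Lift $\alpha$ to the strip, and let $\chi$ be a conformal map of the strip onto the unit disc. Put $\alpha_\eps=e^{-\eps^2\zeta^2}\alpha$ and $\beta=i(\chi/\chi')\alpha_\eps$. Then $\beta$ is bounded and vanishes at $\chi^{-1}(0)$. On the boundary, where $\chi=e^{i\theta}$, we have $\beta\,d\theta=\alpha_\eps\,d\zeta$. The sub-mean value inequality for $H\circ\beta$ and Lemma~\ref{lem:ind} give
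\[
0\le\int_\R\Big(\Phi(\alpha_\eps(\xi))+\Phi(-\alpha_\eps(\xi+iT))\Big)\,d\xi .
\]
This integrand is $e^{-\eps^2\xi^2}$ times the periodic integrand of \eqref{eq:ann}, up to an error $O(\eps^2(1+|\xi|)e^{-\eps^2\xi^2})$. Multiplying by $\eps$ and letting $\eps\to0$ proves \eqref{eq:ann}.

{\bf Step 2:} Let $\rho$ be a real analytic real section of $L$ over $Z(\R)$ with $\int_{Z(\R)}\rho\,d\xi=0$ in $\Sym^2(\R^3)$. Cover $Z$ by neighborhoods of its two closed halves. The section which equals $\rho$ on $\im\zeta=0$ and $-\rho$ on $\im\zeta=T$ extends to a \v Cech cocycle for this cover.

By Serre duality, $H^1(Z,L)$ is dual to $H^0(Z,L^{-1})\,d\zeta$. This space has dimension $6$ and thus consists of the forms $Q\,d\zeta$ with $Q$ quadratic. The cocycle pairs with $Q\,d\zeta$ to a multiple of $Q(\int\rho\,d\xi)=0$. It is therefore a coboundary $\alpha^+-\alpha^-$. On $Z(\R)$ it equals the real part of $\alpha(\zeta)=\alpha^+(\zeta)-\overline{\alpha^-(\bar\zeta)}$. Now \eqref{eq:ann} says that $\int_{Z(\R)}\Phi(\rho)\,d\xi\ge0$.

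{\bf Step 3:} We trivialize $L$ over $Z(\R)$ by $k\otimes k/|k|^2$ and smear the point masses $a_j\,k_j\otimes k_j$ with Fej\'er kernels. The integrals of the resulting sections tend to $0$. Since $Z(\R)$ lies on no conic, they can be made exactly $0$ by real analytic corrections which tend to $0$ uniformly. As $\Phi$ is continuous and sublinear on each fiber, Step~2 gives the assertion in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Choose a countable dense set $P\subseteq\R^3$ all of whose coordinates are algebraically independent over $\mathbb Q$. The cubics through eight points of $P$ form a general real pencil. It has nine real base points, and its discriminant has twelve simple zeros. The real plane blown up in nine points has Euler characteristic $-8$, so it does not fiber over a circle, and one of these zeros is real (cf.\ \cite{DK00}). Hence the discriminant changes sign along the real pencil. Its sign determines the number of components of a smooth real cubic. Thus any eight points of $P$ lie on a cubic as in Lemma~\ref{lem:cubic}.

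For $k\in P$, let $A_k$ be the set of quadratic forms $Q$ with $g(k)^2\le Q(k)\le h(k)^2$. By Lemmas~\ref{lem:cubic} and~\ref{lem:hb}, any seven of these closed convex subsets of $\R^6$ have a common point. The intersection of any six is compact. By Helly's Theorem all of them have a common point $Q$, and $g^2\le Q\le h^2$ follows by continuity.
\end{proof}

\section{Reflection positive kernels}\label{sec:5}

We close by identifying the kernels of \cite{NO14} among the positive definite functions on all cones. Let $\Omega$ be the interior of $C_K$ for an arbitrary body $K$. By \cite[Sect.~4]{NO14}, the positive definite distributions on $\Omega$ which define contraction representations are Laplace transforms $\varphi=\mathcal L(\mu)$ of positive measures on $C_K^\star$. If $\varphi$ is homogeneous, then so is $\mu$, and $\mu$ is tempered. We call $\varphi$ \emph{local} if $\widehat\mu(v)-\widehat\mu(-v)$ is supported in $\pm C_K$.

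\begin{cor}
Let $\varphi\ne0$ be local and homogeneous of degree $-s$, where $0<s<n$. Then $\Omega$ is the forward cone of a Lorentzian quadratic form $\Delta$, the function $\varphi$ is a multiple of $\Delta^{-s/2}$, and $s\ge n-2$.
\end{cor}

\begin{proof}
As $s>0$, the measure $\mu$ is not concentrated at $0$, so $(K,K)$ is admissible. Theorem~\ref{thm:main} with $\kappa=1$ gives the first assertion.

The functions $\varphi(\pm z)$ on the tubes $\pm\Omega+iV$ have tempered boundary values which agree at spacelike points. By the Bogoliubov--Vladimirov Theorem \cite{BV58,BEG67}, they extend to one holomorphic function on $\{\Delta(z)\notin\,]-\infty,0]\}$, and this function is a finite sum of polynomials times functions of $\Delta$. It is even and homogeneous. Hence
\[
\varphi=\sum_{j\ {\rm even}}H_j\,\Delta^{-(s+j)/2},
\]
a finite sum in which $H_j$ is a homogeneous polynomial of degree $j$ with $\Box H_j=0$. We have
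\[
\Box\big(H_j\Delta^{-(s+j)/2}\big)=(s+j)(s-j-n+2)\,H_j\,\Delta^{-(s+j)/2-1}.
\]
Let $j$ be maximal with $H_j\ne0$, and approach a point of $\partial\Omega$ at which $H_j\ne0$. Then $\varphi>0$ shows that $H_j$ is positive at this point. Since $\mu$ is supported in the dual light cone, $\Box\varphi\ge0$, and thus $s\ge n-2+j$. Now $s<n$ forces $j=0$.
\end{proof}

The euclidean restrictions of these functions are the kernels $\|x\|^{-s}$ with $n-2\le s<n$, which define the reflection positive complementary series of \cite[Thm.~6.7]{NO14}. In this range of exponents, both the euclidean metric and the conformal symmetry of the kernel follow from positivity, locality and homogeneity.

\appendix
\section{Plurisubharmonic functions and separation}\label{app}

Let $(f_r)_{r\ge1}$ be plurisubharmonic functions on a domain in $\C^d$ which are locally uniformly bounded above. Then $J=(\limsup_{r\to\infty}f_r)^*$ is plurisubharmonic \cite[Ch.~1]{LG86}.

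\begin{lem}\label{lem:two}
If $f_r\le c$ on a fixed neighborhood in $\R^d$ of a real point $z_0$ for all large $r$, then $J(z_0)\le c$.
\end{lem}

\begin{proof}
Let $M\ge c$ bound all $f_r$ on a small polydisc around $z_0$. We apply the Two Constants Theorem on half discs, in one variable after the other. This gives $f_r(z)\le c+(M-c)\vartheta(z)$ for large $r$, where $\vartheta$ does not depend on $r$ and $\vartheta(z)\to0$ as $z\to z_0$.
\end{proof}

The next lemma is a Phragm\'en--Lindel\"of argument of a kind familiar from \cite[Ch.~16]{Ho83}.

\begin{lem}\label{lem:tube}
Let $\Gamma\subseteq\R^d$ be an open convex cone and $u$ a plurisubharmonic function on $\Gamma+i\R^d$. Suppose that $u(z)\le\Psi(\re z)$ with $\Psi$ continuous, and that $u$ and $\Psi$ are positively homogeneous of degree $1$. Then $u$ is convex on $\Gamma$.
\end{lem}

\begin{proof}
Let $x\in\Gamma$, $y\in\R^d$ and $c>u(x)$. On the right half plane, $\psi(\zeta)=u(\zeta x+iy)-c\re\zeta$ is subharmonic and bounded above by a multiple of $\re\zeta$. For large $r>0$, upper semicontinuity gives $\psi(r)=r(u(x+iy/r)-c)\le0$. By the Phragm\'en--Lindel\"of Theorem in the two quadrants, $\psi$ is bounded above. The same theorem in the half plane then gives $\psi\le0$. Taking $\zeta=1$, we conclude that $u(x)=\sup_yu(x+iy)$. This supremum is convex by the Three Lines Theorem.
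\end{proof}

\begin{lem}\label{lem:hb}
Let $A=-A$ span the real vector space $W$, and let $\psi\colon A\to\R$. Suppose that $\sum t_i\psi(a_i)\ge0$ whenever $t_i\ge0$, $a_i\in A$ and $\sum t_ia_i=0$. Then there is a linear functional $\ell$ on $W$ with $\ell\le\psi$ on $A$.
\end{lem}

\begin{proof}
The function $v\mapsto\inf\{\sum t_i\psi(a_i):t_i\ge0,\ \sum t_ia_i=v\}$ is finite and sublinear. By the Hahn--Banach Theorem it dominates a linear functional.
\end{proof}

\end{document}
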